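\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cV}{\mathcal V}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\bp}{\mathbf p}
\newcommand{\av}[1]{\langle #1\rangle_\theta}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Failure of Scattering in the Energy Space for the\\ Repulsive Time-Dependent Kohn--Sham Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
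We consider the three-dimensional Kohn--Sham equation with a repulsive local potential,
\[
i\partial_t\gamma=\Big[-\frac12\Delta+\mu\rho_\gamma^\beta,\gamma\Big],\qquad \mu>0 .
\]
For all short-range exponents $\beta$ in an interval $(\beta_0,2/3)$, we construct solutions with arbitrarily small trace and energy that do not scatter, with or without a phase correction. All but an arbitrarily small fraction of the particles stay in a ball of radius $t^{2/(2+3\beta)+o(1)}$, and their velocities tend to zero. Thus the spatial weights in the scattering theorem of Pusateri and Sigal cannot be dropped, and asymptotic completeness in the energy space fails immediately below the mass-critical exponent. The solutions have infinite rank.
\end{abstract}

\section{Introduction}

\subsection{Background and Previous Results}
Let $\gamma(t)$ be a nonnegative trace-class operator on $L^2(\RR^3)$ with density $\rho_\gamma(t,x)=\gamma(t,x,x)$. The equation of this paper is
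\begin{equation}\label{KS}
i\partial_t\gamma=\Big[-\frac12\Delta+\mu\rho_\gamma^\beta,\gamma\Big],\qquad \gamma|_{t=1}=\gamma_1,\qquad\mu>0,
\end{equation}
the time-dependent Kohn--Sham equation with a local potential and no Hartree term. It is short-range for $\beta>1/3$ and mass-critical for $\beta=2/3$. In rank one it is the defocusing Schr\"odinger equation with nonlinearity $|u|^{2\beta}u$.

Pusateri and Sigal \cite{PS} proved that small, spatially localized solutions scatter when $\beta>1/2$. Kawamoto, Lee, Yang and You \cite{KLYY} extended this to $\beta>1/3$ and proved modified scattering at $\beta=1/3$. For Coulomb interactions see also \cite{NY,KLYY2}. All these results assume spatial weights, although the natural phase space is the energy space, where $\jb\nabla\gamma\jb\nabla\in\mathfrak S^1$. A repulsive short-range equation has no bound states, so one expects every finite-energy solution to scatter.

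In rank one this is true for $2/3\le\beta<2$, by Ginibre--Velo \cite{GV} and Dodson \cite{Do}. For $1/3<\beta<2/3$, scattering holds for data of finite variance \cite{TY,BGTV}, for certain fractional weights \cite{SW}, and for random data \cite{BT,La,SW}. These works leave open whether localization is needed. In the negative direction, Yafaev \cite{Ya} showed that a decaying time-dependent \emph{external} potential can trap a linear wave. Chen \cite{Ch} used small distant bumps to show that modified scattering with a fixed profile can fail for the long-range cubic equation on the line.

\subsection{Main Result}
For density matrices the expectation is false.

\begin{theorem}\label{main1}
There is $\beta_0\in(1/2,2/3)$ with the following property. Let $\beta\in(\beta_0,2/3)$, $b=2/(2+3\beta)$, $\mu>0$ and $0<\epsilon_0<1$. There is a density matrix $\gamma_1\ne0$ with
\[
\|\jb\nabla\gamma_1\jb\nabla\|_{\mathfrak S^1}\le\epsilon_0
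\]
whose solution of \eqref{KS} satisfies, for every $r>0$,
\begin{align}
\liminf_{t\to\infty}\int_{|x|\le t^b(\log t)^{11}}\rho_\gamma(t,x)\,dx&\ge(1-\epsilon_0)\Tr\gamma_1,\label{trap}\\
\liminf_{t\to\infty}\Tr\big(\mathbf 1_{|\nabla|\le r}\,\gamma(t)\big)&\ge(1-\epsilon_0)\Tr\gamma_1.\label{slow}
\end{align}
Moreover, there are no $\gamma_\infty\in\mathfrak S^1$ and real function $S$ such that
\[
\|\gamma(t)-e^{-iS(t,-i\nabla)}\gamma_\infty e^{iS(t,-i\nabla)}\|_{\mathfrak S^1}\to0 .
\]
\end{theorem}

\begin{remark}\phantom{}
\begin{enumerate}[label=(\arabic*)]
\item These exponents lie in the range of \cite{PS}. So the weights there are necessary, even for small data and the repulsive sign.
\item The endpoint $2/3$ is sharp. For $\beta=2/3$ all solutions of small trace scatter, by the usual contraction in $L^{10/3}_{t,x}$ applied to \eqref{NLS} below.
\item Since $b$ is close to $1/2$, \eqref{trap} also rules out the free decay rate of $\|\rho_\gamma\|_{L^p}$ for every $p>1$.
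\item We do not compute $\beta_0$, and we do not reach $\beta=1/3$. The proof uses infinitely many orbitals, so it does not decide the rank-one problem.
\end{enumerate}
\end{remark}

\subsection{Strategy of Proof}
\subsubsection{Half-Density Formulation}
Following \cite{PS,KLYY}, write $\gamma=\kappa\kappa^*$ and regard $\kappa$ as a function with values in a separable Hilbert space $\mathcal H$. After normalizing $\mu=1$,
\begin{equation}\label{NLS}
i\partial_t\kappa+\tfrac12\Delta\kappa=g(|\kappa|^2)\kappa,\qquad g(\rho)=\rho^\beta .
\end{equation}
A direct sum of half-densities corresponds to a sum of density matrices.

\begin{theorem}\label{main2}
Let $\beta\in(\beta_0,2/3)$ and $\epsilon_0>0$. There is a solution $\kappa=\kappa'\oplus\kappa''\in C(\RR;H^1)$ of \eqref{NLS} with $\kappa'$ scalar, $\|\kappa'\|_2=1$ and $\|\kappa''\|_2\le\epsilon_0$, such that $\|\kappa'(t)-u(t)\|_2\to0$ for a function $u$ satisfying
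\begin{equation}\label{core}
\|\nabla u(t)\|_2\to0,\qquad \|u(t)\|_{L^2(|x|\ge 2t^b(\log t)^{10})}\to0\qquad(t\to\infty).
\end{equation}
\end{theorem}

\subsubsection{Lenses and Feedback}
We call $u$ the \emph{core}. Left alone, it would expand ballistically. At times $t_n\to\infty$ a mixed state of tiny trace, the $n$th \emph{lens}, arrives from far away, crosses the core, and reduces its rate of expansion. This gives an approximate solution of high order.

We prove no stability for it. Instead we add very fast, very weak orbitals and choose their data so that their density cancels the density of the error. This removes the term responsible for exponential growth, and a contraction gives an exact solution.

We use several known tools: the symmetrization of the Euler equations for an expanding gas \cite{MUK,Gra}, WKB expansions \cite{Gre}, the fractional Talbot effect \cite{BK}, and the Fourier description of phase mixing and echoes \cite{MV}. Steering a wave by short strong pulses is an idea from bilinear control \cite{DN,BP}, and fast particles are used to control Vlasov equations in \cite{Gl}. Here there is no external control: the solution must generate every potential itself.

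\subsection{Structure of the Paper}
Section \ref{s2} is heuristic. Section \ref{s3} fixes notation and states Proposition \ref{approx} on approximate solutions, which is proved in Sections \ref{s4} and \ref{s5}. Section \ref{s6} proves the two theorems. The appendix treats the Euler flow of the core.

\section{Physical Background and Scaling Regimes}\label{s2}
\subsection{Physical Motivation}
A lens has three parts. The first is a thin dense \emph{sheet} whose particles stream along it at the speed of sound. At that speed the linear response to a static potential is exactly the density needed to generate it, so the sheet can carry a strong periodic grating. The mismatch is of size $R^{1-2\beta}$ if the density is $R$, which is small for $\beta>1/2$. The grating converts each plane wave of the core completely into another one. The momentum is taken up by a light \emph{recoil beam} that drifts slowly through the sheet. A weak \emph{fast beam} cancels the remaining mismatch.

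\subsection{Regimes: Dyadic Time vs.\ Semiclassical Parameter}
A cloud of unit mass driven by its own pressure has size $t^b$ at time $t$. Its effective Planck constant is $t^{-\delta}$ with $\delta=2b-1$. All losses in the proof are powers of $t^\delta$ with exponents independent of $\beta$. Lenses from the remote past or future are small by a fixed power of the ratio of times. Since $\delta\to0$ as $\beta\to2/3$, that gain beats the losses. This is the origin of $\beta_0$.

\section{Preliminaries}\label{s3}
\subsection{Notations}
We assume $5/8\le\beta<2/3$ and set
\[
\delta=2b-1=\frac{2-3\beta}{2+3\beta},\qquad\lambda=t^\delta,\qquad L(t)=t^b(\log t)^2,\qquad t_n=e^{\sqrt n}.
\]
All cutoffs are chosen so that $|\partial^\alpha\chi|\le C_{\alpha,\iota}\chi^{1-\iota}$ for every $\iota>0$. We fix one, $\chi_0$, equal to $1$ on $[0,2]$ and to $0$ on $[3,\infty)$. The mean over $\theta\in\RR/2\pi\mathbb Z$ is $\av f$, and $f-\av f$ is the \emph{oscillating part} of $f$.

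The \emph{dyadic units} on $[2^m,2^{m+1}]$ are given by $\kappa\mapsto2^{3m/4}\kappa(2^mt,2^{m/2}x)$. The interval becomes $I=[1,2]$, we take $\lambda=2^{\delta m}$, and the nonlinearity acquires the factor $\mu_m=2^{m(1-3\beta/2)}\le\lambda^2$.

Strichartz and local smoothing estimates \cite{Ca,CS} extend to $\mathcal H$-valued functions by Minkowski's inequality. Hence the scalar proofs \cite{Ca} show that \eqref{NLS} is globally well-posed in $L^2$, with uniqueness in Strichartz spaces, and that $H^1$ solutions conserve mass and energy. The solution of \eqref{KS} is $\kappa\kappa^*$.

We must allow for a weak extra density. Call a smooth $W\ge0$ \emph{admissible} if $\|W(t)\|_{1}\le1$ and
\begin{equation}\label{adm}
|(t\partial_t)^l\partial_x^\alpha W|\le C_{l,\alpha,\iota}\,\bar w^{\iota}W^{1-\iota}(L+|x|)^{-|\alpha|},\qquad\bar w=t^{-3/2}\lambda^{-100},\quad0<\iota\le1 .
\end{equation}
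Replacing $g(\rho)$ by $g(\rho+W)$ then changes it by $O(\bar w^\beta)$. The same holds for its derivatives with respect to $\log\rho$ and to the scaled variables in \eqref{adm}. Note that $t\bar w^\beta\le\lambda^{-60}$.

\subsection{Comoving Coordinates}
For $i=1,2,3$ let $a_i$ and $d_i$ be the piecewise affine interpolants of $L$ and $L(\log t)^8$ at the nodes $t_n$, $n\equiv i\pmod 3$. Then $t\dot a_i/a_i\to b$. At $t_n$, for $i\equiv n$, the slope $\dot d_i$ jumps by $-k_n$ and $\dot a_i$ by $O(n^{-4}k_n)$, where $k_n\asymp n^{7/2}L(t_n)/t_n$. Put
\[
h=\frac1{k_nL(t_n)}=\lambda(t_n)^{-1+o(1)},\qquad T_*=h^{-1/100},\qquad t_n^*=t_n+T_*/k_n^2 .
\]
Let $I_n$ be $[t_n,t_{n+1}]$ enlarged by $t_nh^{1/2}$ at both ends, and continue $a_i,d_i$ affinely to $I_n$. On $I_n$ write
\begin{equation}\label{wkb}
u=J^{-1/2}\exp\big(iS_0+\tfrac12\sigma+i\phi\big),\qquad J=a_1a_2a_3,\qquad\xi_i=(x_i-d_i)/a_i .
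\end{equation}
Here $\sigma,\phi$ depend on $(t,\xi)$. The phase $S_0$ solves $\partial_tS_0+\frac12|\nabla S_0|^2=0$ with $\partial_iS_0=\dot a_i\xi_i+\dot d_i$, and its jump at $t_n$ vanishes at $\xi=0$. With $\nabla_a=(a_i^{-1}\partial_{\xi_i})_i$, the equation with potential $g(|u|^2+W)$ becomes
\begin{equation}\label{hydro}
\begin{aligned}
&\partial_t\sigma+\nabla_a\phi\cdot\nabla_a\sigma+\Delta_a\phi=0,\\
&\partial_t\phi+\tfrac12|\nabla_a\phi|^2+g(e^\sigma/J+W)=\tfrac14\Delta_a\sigma+\tfrac18|\nabla_a\sigma|^2 .
\end{aligned}
\end{equation}
The \emph{Euler system} is \eqref{hydro} without $W$ and without the right side. A \emph{jump} means the value on $I_n$ minus the value on $I_{n-1}$, at time $t_n^*$ and equal $\xi$. We write $f=\cO(\lambda^{-m})$ if every $(t\partial_t)^l\partial_\xi^\alpha f$ is bounded by $\lambda^{-m+o(1)}$.

\begin{lemma}\label{euler}
Let $\Psi_n$ be maps of $\RR^3$ with $\Psi_n-\mathrm{id}=\cO(\lambda^{-1})$, and let $n_0$ be large.
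\begin{enumerate}[label=(\roman*)]
\item The Euler system has a solution $(\sigma_0,\phi_0)$ on the $I_n$, $n\ge n_0$, with $\int e^{\sigma_0}d\xi=1$. At $t_n^*$, $\phi_0$ does not jump and $e^{\sigma_0}d\xi$ is pushed forward by $\Psi_n$. The functions $\sigma_0+\jb\xi$ and $J^{\beta/2}\nabla_a\phi_0$ are bounded with all $\xi$-derivatives.
\item Let $m>1$. Prescribe sources $t^{-1}(\cO(\lambda^{-m}),\cO(\lambda^{1-m}))$ and jumps $(\cO(\lambda^{-m}),\cO(\lambda^{1-m}))$. Then the Euler system linearized at $(\sigma_0,\phi_0)$ has a solution $(\cO(\lambda^{-m}),\cO(\lambda^{1-m}))$.
\end{enumerate}
\end{lemma}
The proof is in Appendix \ref{app}.

\subsection{Approximate Solutions}
Let $\cC$ be the union of the ball $|x|\le\sqrt t\,\lambda^2$ and the points at angle at most $1/100$ from a coordinate axis.

\begin{proposition}\label{approx}
There are absolute constants $C_0,c_0>0$, and for each $N$ a number $\delta_N>0$, such that the following holds. Let $\delta<\delta_N$, $\epsilon_0>0$, and let $W$ be admissible. For large $t$ there is $U=u\oplus\bigoplus_n\kappa_n$, bounded in $H^1$, with $\|u\|_2\to1$, \eqref{core} and $\sum\|\kappa_n\|_2^2\le\epsilon_0$, such that in dyadic units
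\begin{gather}
\|U\|_{C^{c_0}(I\times\RR^3)}+\|\jb x^{c_0}U\|_\infty\le\lambda^{C_0},\qquad |U|\le\lambda^{-N}\ \text{ outside }\cC,\label{U1}\\
F:=(i\partial_t+\tfrac12\Delta)U-\mu_mg(|U|^2+W)U\quad\text{satisfies}\quad\|F\|_{L^1_IL^2}\le\lambda^{-N}.\label{U2}
\end{gather}
\end{proposition}

\section{Construction of a Lens}\label{s4}
\subsection{Units and Parameters}
Fix $n$ and $i\equiv n$. Move the origin to $(t_n,d(t_n))$ and use the scaling of \eqref{NLS} to make $1/k_n$ the unit of length. Choose orthonormal coordinates $(y,x_2,x_3)$ with the $y$-axis along $-e_i$ and the $x_2$-axis at angle $1/n$ from $e_{i+1}$. Let
\[
\nu^{-1}=2\lceil e^{n^{1/16}}\rceil,\qquad\epsilon=e^{-n^{1/8}},\qquad R=e^{n^{1/4}},\qquad\tau=R^2,\qquad t_0=-n^2\tau .
\]
Each of $n,\ \nu^{-1},\ \epsilon^{-1},\ R,\ h^{-1}$ exceeds all powers of the preceding one. One more parameter $M\in[\epsilon^{-1},R]$, exceeding all powers of $\epsilon^{-1}$, is chosen in Proposition \ref{leading}.

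We use the following conventions.
\begin{itemize}
\item A quantity is \emph{moderate} if it is $h^{-o(1)}$, and $\Lambda$ denotes a moderate bound.
\item It is \emph{negligible} if it is $O(h^{N'})$, where $N'$ becomes as large as we wish when we take first the number of iterations, and then an integer $A$, large.
\item Each estimate is claimed for $n$ large, depending on that estimate. Only finitely many are used.
\end{itemize}

The slow variables are $X=hx=(Y,Z,X_3)$ and $z=\tau Z$. Let $\chi=\chi_0(|X|/n)$. For $|X|\le10n$, the jump of $S_0$ at $t_n$ is
\[
\theta(y)=h^{-1}\int_0^Yk,\qquad k(Y)=1+O(n^{-3}).
\]
Extend $k$ to $\RR$ with values in $[\frac12,2]$ and bounded derivatives. In profiles, $\theta$ is treated as an independent periodic variable.

Let $u^-$ and $u^+$ be \eqref{wkb} on $I_{n-1}$ and $I_n$. Let $\rho(X)$ and $\upsilon(X)$ be the density and the $y$-velocity at $t=0$ of the Euler solution on $I_{n-1}$. On $|X|\le10n$, the derivatives of $\rho$ are $O(\rho)$ and those of $\upsilon$ are $O(n^C)$. Also $\rho\lesssim e^{-|X|/2}$ and $\int\rho\,dX\ge n^{-C}$. In particular the core is negligible for $|X|\ge n/2$.

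\subsection{Changing the Winding Number}
Let $d_*(\zeta)=\dist(\zeta,\{0,\pi,2\pi,3\pi\})$ and $\chi_\epsilon=1-\chi_0(d_*/2\epsilon)$.

\begin{lemma}\label{gadget}
For $0\le\eta\le R^{-1/4}$ there are smooth $\psi_\eta(\zeta,\theta)$ and real $Q_\eta(\zeta,\theta)$, with $\av{Q_\eta}=0$ and all derivatives in $(\eta,\zeta,\theta)$ of size $\epsilon^{-C}$, such that $i\partial_\zeta\psi_\eta+\frac12\partial_\theta^2\psi_\eta=Q_\eta\psi_\eta$ and:
\begin{enumerate}[label=(\alph*)]
\item $\psi_\eta=1$ for $\zeta\le-1$. For $\zeta\ge14$,
\[
\psi_\eta=e^{i(\theta-\zeta/2+\alpha_\eta)},\qquad\int_{-\infty}^\zeta\av{\operatorname{Im}\bar\psi_\eta\partial_\theta\psi_\eta}=\zeta-\zeta_*,
\]
where $\zeta_*=O(1)$ does not depend on $\eta$.
\item $Q_0$ is supported in $\{d_*\le\epsilon\}$, and $\varrho_0:=|\psi_0|^2-1$ in $[-\epsilon,3\pi+\epsilon]$. Both $\epsilon Q_0$ and $\varrho_0$ remain bounded under all products of $\epsilon\partial_\zeta$ and $\partial_\theta$.
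\item Outside $\{d_*\le2\epsilon\}\cup[11,14]$ we have $Q_\eta=\eta(\chi_\epsilon\varrho_0)(\zeta-\zeta_\eta,\theta)$, with $\zeta_\eta=O(\eta\epsilon^{-C})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Two nonvanishing free solutions with equal mass and winding number can be glued on a time interval as follows. Interpolate their densities by a cutoff in $\zeta$ to get $\varrho$. Solve $\varrho_\zeta+(\varrho\varphi_\theta)_\theta=0$ with $\av{\varphi_\theta}$ equal to the winding number, and interpolate the remaining additive function of $\zeta$ in $\varphi$. Then $\sqrt\varrho\,e^{i\varphi}$ solves the equation with the real potential
\[
-\varphi_\zeta-\tfrac12\varphi_\theta^2+(\sqrt\varrho)_{\theta\theta}/(2\sqrt\varrho),
\]
which vanishes near the endpoints. A phase factor removes its mean. If the interval has length $2\epsilon$ and the densities agree at its midpoint, then $\varrho_\zeta$ and $\varphi$ are bounded under $\epsilon\partial_\zeta$ and $\partial_\theta$. This gives the bounds in (b).

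Free evolution for time $\pi$ fixes the even harmonics and multiplies the odd ones by $-i$. Let $f=\frac12\cos\theta+2i\sin\theta$ and $E=(1+|f|^2)^{-1/2}$. Then $E(1+f)$ evolves into $E(1-if)$. Neither function vanishes, and their winding numbers are $0$ and $1$. Their squared moduli can be written $1+\sin2\alpha$ and $1+\sin2\alpha'$, where $|\alpha|,|\alpha'|<\pi/4$ and $\alpha,\alpha'$ change sign under $\theta\mapsto\theta+\pi$. On $[0,\pi]$, $[\pi,2\pi]$, $[2\pi,3\pi]$ take the free evolutions
\[
e^{i\alpha}\to\cos\alpha+\sin\alpha,\qquad E(1+f)\to E(1-if),\qquad e^{i\theta}(\cos\alpha'+\sin\alpha')\to-ie^{i(\theta+\alpha')}.
\]
Put $1$ before them and $e^{i(\theta-\zeta/2)}$ after them. Densities and winding numbers agree at the four junctions, so gluing gives $\psi_0$ and $Q_0$.

For $\eta>0$, solve with the potential $Q_0+\eta\chi_\epsilon\varrho_0$. By energy estimates the solution is $\psi_0+O(\eta\epsilon^{-C})$ in every $C^l$. Glue it to $\psi_0$ on $[12,13]$. Finally translate in $\zeta$ to restore the value of $\zeta_*$.
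\end{proof}

\subsection{The Three Beams and the Potential}
A beam is an average, over $|w-w_0|\le\tau^{-3}$, of density matrices boosted to velocity $w/(h\tau)$ in the $x_2$-direction. Its \emph{characteristics} are the lines on which $Y$, $X_3$ and $z-wt$ are constant. Before the boost, each of these matrices contains at time $t_0$ the positive \emph{background} $c\,\mathsf m\,\mathcal G\,\mathsf m$, where
\[
\mathsf m=\Big\langle\frac1n\Big(Y,X_3,\frac{z-wt}{\ell\tau}\Big)\Big\rangle^{-A},\qquad\mathcal G=\mathsf v^{-1}(1-\mathsf v^{-2}\partial_y^2-\partial_2^2-\partial_3^2)^{-2A}.
\]
The parameters are as follows, with $C_A$ a large constant.
\[
\begin{array}{l|cccc}
&w_0&\ell&\mathsf v&c\\\hline
\text{sheet}&1&1&1&e^{-n^{3/8}}\\
\text{recoil}&1-\nu&\nu&\nu/\epsilon&C_A\\
\text{fast}&M&M&M&M^{-2}
\end{array}
\]

Let $\zeta=k^2(t-z)$. Choose $\omega(\zeta)$, the square of a compactly supported function with derivatives $O(\epsilon^{-C})$, such that
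\[
\omega=1\ \text{ on }\{d_*\le2\epsilon\}\cup[11,14],\qquad\omega=\tfrac12\ \text{ on }[0,3\pi]\cap\{d_*\ge3\epsilon\}.
\]
At time $t_0$ the sheet also contains $\sqrt{\rho_S}\,\mathcal P\sqrt{\rho_S}$, where $\rho_S=R\,\omega(\zeta)\chi_0(|(Y,X_3)|/2n)^2$. The operator $\mathcal P\ge0$ is convolution with $e^{-x_2^2-x_3^2}\int e^{ivy}p(v)\,dv$. Here $p$ is a dilate of a fixed smooth even probability density supported in $1\le|v|\le2$, normalized by the sonic condition
\begin{equation}\label{sonic}
\int v^{-2}p(v)\,dv=R^{-\beta}/\beta .
\end{equation}
The other two beams will receive oscillating terms.

A potential will have the form $V=\bar V(t,X)+\tilde V(t,X,\theta)$ with $\av{\tilde V}=0$. Given $\tilde V$ and the mean total density $\bar\rho$, we always define $\bar V$ by
\begin{equation}\label{Vbar}
\av{g^{-1}(\bar V+\tilde V)}=\bar\rho .
\end{equation}
At leading order, $\bar\rho_0$ is $\chi\rho$ plus the densities of the backgrounds and $\rho_S$, transported along characteristics, and
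\begin{equation}\label{V0}
\tilde V_0=\chi k^2Q_\eta(\zeta,\theta+\Theta),\qquad\eta=\frac{2\beta R^{\beta-1}\rho}{(2^\beta-1)k^2},
\end{equation}
\begin{equation}\label{Theta}
\Theta=-\upsilon kt-\tfrac12k^2z-\alpha_\eta+\int_{-T_*}^{T_*}\big(\bar V_0-g(\rho)\big)dt .
\end{equation}
This is not circular, since \eqref{Vbar} does not involve $\Theta$. On the support of $\tilde V_0$ we have $|t|\le4n\tau$ and $\bar\rho_0\asymp R$, so \eqref{Vbar} is solvable.

All derivatives of $\tilde V_0$ are moderate. For those in $(t,z,\theta)$ we need more: on the support of $\tilde V_0$,
\begin{equation}\label{Vb}
|\partial_{t,z}^\alpha\Theta|\le\nu^{-C}\quad(|\alpha|\ge1),\qquad|\partial_{t,z,\theta}^\alpha\tilde V_0|\le\epsilon^{-C},
\end{equation}
uniformly in $M$. Only the integral in \eqref{Theta} needs comment. In it we may replace $\partial_z$ by $\partial_t+\partial_z$, up to negligible boundary terms. Positive powers of this field multiply $\rho$ and the background densities by $O(1/\nu\tau)$. They map $\rho_S$ to $O(1/\tau)$, on a set where the recoil density is $\gtrsim1$. The time integral of the $\beta$th power of the beam density is $O(n\tau)$. Finally $\bar V_0-g(\bar\rho_0)$ is $O(R^{-\beta}\epsilon^{-C})$ and is supported in $|t-z|\le C$. This proves \eqref{Vb}.

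\subsection{Estimates on the Kernels}
Write the kernel of a beam at $(x+\varsigma/2,\,x-\varsigma/2)$ as
\[
e^{iw\varsigma_2/(h\tau)}K(t,X,\theta(y),s,\varsigma'),\qquad\varsigma=(ks,\varsigma').
\]
Its density is $\rho[K]=K|_{\varsigma=0}$. The von Neumann equation with potential $V$ follows from $\cL K=\mathcal EK$, where
\[
\cL=i(\partial_t+w\partial_z)+\partial_\theta\partial_s-\cV,\qquad\cV=\tilde V_0(t,X,\theta+k^2s/2)-\tilde V_0(t,X,\theta-k^2s/2),
\]
and $\mathcal E$ is the sum of $-h\nabla_X\cdot\nabla_\varsigma$ and multiplication by $V(x+\varsigma/2)-V(x-\varsigma/2)-\cV$. If $K=\sum K_je^{ij\theta}$ and $\cV=0$, then $K_j$ is a function of $s-jt$ on each characteristic.

Let $\Gamma$ act on $K_j$ as multiplication by $(s-jt,\varsigma')$. We say $K\in\cK^a$ if, for $|t|\le T_*$ and all $l,\alpha$,
\[
\|\jb\Gamma^l\partial_{t,X,\theta}^\alpha K\|_{L^2_\theta H^a_{s,\varsigma'}}\le\Lambda\,\mathsf m^2,
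\]
and if for $t\le t_0+1$ the oscillating part satisfies this for every $a$. The backgrounds belong to $\cK^{4A-2}$. We write $K=O(\varepsilon)$ if $K/\varepsilon\in\cK^a$. For functions of $(t,X,\theta)$, bounds $O(\cdot)$ by powers of $h$ likewise include all derivatives and allow a moderate factor.

\begin{lemma}\label{kernel}\phantom{}
\begin{enumerate}[label=(\roman*)]
\item If $\cL K$ and the data at $t_0$ are in $\cK^a$, then $K=O(T_*)$, and $K=O(1)$ if $\cL K=0$. If $\cL K$ vanishes at $\varsigma=0$, then $\av{\rho[K]}$ is constant on characteristics.
\item For $K\in\cK^a$, $a\ge2$, the oscillating part of $\rho[K]$ and its derivatives are bounded by $\Lambda\jb t^{-l}\jb X^{-2A}$ for all $l$.
\item Suppose $\bar V$ has moderate derivatives and $\tilde V-\tilde V_0=O(h^{3/4})$ is supported in $|t|\le4n\tau$. Then $\mathcal E$ maps $\cK^a$ to $h^{3/4}\cK^{a-2}$.
\item Add to a background a Hermitian term $e^{-|\varsigma'|^2}\sum_{j\ne0}f_j(X,s)e^{ij\theta}\in\cK^a$. The sum is at least half the background, provided that for a suitable $c_A>0$
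\[
\sum_j\sum_{l\le4A}\jb j^{4A}\int|(\mathsf v^{-1}\partial_s)^lf_j|\,\mathsf v\,ds\le c_A\,c\,\mathsf m^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The flow of $\cL$ is unitary on each characteristic. The operator $\Gamma$ and all derivatives commute with $\cL+\cV$. Their commutators with $\cV$ are supported in $|t|\le4n\tau$ and are moderate, except that each $\partial_Y$ produces a factor $s=(s-jt)+jt$. Induct first on the number of $Y$-derivatives and then on the total order. The estimates are triangular, so the constants are polynomial in the bounds and the duration of $\cV$. Time derivatives at $t_0$ are read from the equation, where $\partial_\theta\partial_s$ acts only on the smooth oscillating part. The last claim holds because $\cV=0$ at $s=0$.

(ii) Use Sobolev embedding and $|\Gamma|=|jt|$ at $\varsigma=0$.

(iii) Use Taylor's formula and $|\varsigma|\lesssim|\Gamma|+|j|T_*$.

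(iv) Multiply the added operator on both sides by $\mathsf m^{-1}$ and then by $\mathcal G^{-1/2}$, which is a differential operator. Apply Schur's test. Derivatives and variations in $X$ contribute $O(\Lambda h)$.
\end{proof}

In the next two proofs we work on one characteristic, which meets $z=t$ at time $t_c$. We use $t'=\mathsf v'(t-t_c)$ and $s'=\mathsf v's$, with $\mathsf v'\asymp\mathsf v$. For $r$ of mean zero define
\[
(Er)_j=r_j(t'-s'/j)\,e^{-|\varsigma'|^2}.
\]
This is the free solution with density $r$, and it is Hermitian if $r$ is real. Let $\cD K$ be the retarded free solution with source $\cV K$. Then $\rho[\cD K]$ has mean zero.

\begin{lemma}\label{fast}
Let $r$ be real, of mean zero, and bounded as in Lemma \ref{kernel}(ii). For the fast beam there is $K\in\bigcap_a\cK^a$ with $\cL K=0$ and $\rho[K]=r$, equal to $Er'$ at $t_0$ for some $r'$. On each characteristic $\|r'\|_l\le2\|r\|_l$, where $\mathsf v'=M$ and
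\[
\|K\|_l=\sum_j\sum_{l'\le l}\sup\,(1+|j|+|s'-jt'|)^l|\partial_{t'}^{l'}K_j|,\qquad\|r\|_l=\|Er\|_l .
\]
\end{lemma}

\begin{proof}
In these variables the potential is $\cV/M$ and is supported in $|t'|\le C$. By \eqref{Vb}, $\|\cD K\|_l\le\epsilon^{-C_l}M^{-1}\|K\|_l=o(1)\|K\|_l$. Also $\|\rho[K]\|_l\le\|K\|_l$ when $\rho[K]$ has mean zero. So $r'\mapsto\rho[(1-\cD)^{-1}Er']$ is invertible by a Neumann series, and we take $K=(1-\cD)^{-1}Er'$.

Differentiating this equation in the parameters of the characteristic gives moderate bounds when $|t_c|\le5n\tau$. For other $t_c$ we have $\cD=0$ and $r'=r$. Now apply Lemma \ref{kernel}(i).
\end{proof}

\subsection{The Leading-Order Lens}
\begin{proposition}\label{leading}
One can choose $M$ and add oscillating data to the recoil and fast beams, satisfying the condition in Lemma \ref{kernel}(iv) with a factor $2$ to spare, so that the following holds. The densities of the three solutions of $\cL K=0$, averaged in $w$, and the core density $\chi\rho|\psi_\eta(\zeta,\theta+\Theta)|^2$ add up to $g^{-1}(\bar V_0+\tilde V_0)$.
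\end{proposition}

\begin{proof}
The means agree by \eqref{Vbar}, so we consider oscillating parts. Write $r\approx0$ if $r$ is supported in $|(Y,X_3)|\le3n$ and all its derivatives in $(t,z,\theta)$ are $O(\epsilon^l\jb{t-z}^{-l}\jb{t/n\tau}^{-l})$ for every $l$, uniformly in $M$.

On the support of $\tilde V_0$ we have $\bar\rho_0=R\omega+O(1)$. By Taylor's formula the required oscillating density is
\begin{equation}\label{need}
\beta^{-1}(R\omega)^{1-\beta}\tilde V_0+O(R^{1-2\beta}\epsilon^{-C})\approx\beta^{-1}(R\omega)^{1-\beta}\tilde V_0 .
\end{equation}
The core contributes $\approx\chi\rho\varrho_0$, where $\varrho_0$ is evaluated at $(\zeta,\theta+\Theta)$.

\emph{Step 1: the sheet.} On a characteristic, a wave $e^{i(vy-v^2t/2)}\varphi_v(t,\theta)$ with density $\varrho$ and velocity $v+q$ obeys
\[
\varrho_t+k\big((v+q)\varrho\big)_\theta=0,\qquad q_t+k\Big(vq+\frac{q^2}2+\tilde V_0-\frac{k^2(\sqrt\varrho)_{\theta\theta}}{2\sqrt\varrho}\Big)_\theta=0 .
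\]
Expand $\varrho-1$ and $q$ in powers of $1/v$ with coefficients of mean zero. Each coefficient is found by one integration in $\theta$, is $O(\epsilon^{-C})$ by \eqref{Vb}, and vanishes at times when the potential is absent. In particular $q=-v^{-1}\tilde V_0+\cdots$ and $\varrho=1+v^{-2}\tilde V_0+\cdots$. Truncate at high order. Since $|v|\asymp R^{\beta/2}$, the kernel
\[
\rho_S\,e^{-|\varsigma'|^2}\int e^{ivks}\varphi_v(\theta+k^2s/2)\,\overline{\varphi_v(\theta-k^2s/2)}\,p(v)\,dv
\]
solves $\cL K=0$ up to any prescribed power of $1/R$. The estimate in Lemma \ref{kernel}(i) loses only a fixed power of $R$ in each norm, so this kernel approximates the exact solution. Odd powers of $v$ cancel, and $Rv^{-4}\asymp R^{1-2\beta}$. By \eqref{sonic} the sheet contributes $\approx\beta^{-1}R^{1-\beta}\omega\tilde V_0$. Its background contributes $\approx0$.

By Lemma \ref{gadget}(c) and the choice of $\eta$,
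\[
\beta^{-1}R^{1-\beta}(\omega^{1-\beta}-\omega)\tilde V_0\approx\chi\rho\chi_\epsilon\varrho_0 .
\]
So the density still missing from \eqref{need} is $\approx r_*:=-\chi\rho(1-\chi_\epsilon)\varrho_0$.

\emph{Step 2: the recoil beam.} Take $\mathsf v'=k^2\nu/\epsilon$. Up to errors smaller than all powers of $\epsilon$, we may replace $w$ by $1-\nu$ and $Q_\eta$ by $Q_0$. Then $\zeta=\epsilon t'$, and the $q$th harmonic of the rescaled potential is
\[
\frac{2i\epsilon}{\nu}\,\chi\,(Q_0)_q(\epsilon t')\,e^{iq\Theta}\sin\frac{q\epsilon s'}{2\nu}.
\]
It is supported within distance $1$ of four points of $\Pi=(\pi/\epsilon)\mathbb Z$. Because $1/\nu$ is an even integer, the sine vanishes for $s'\in\Pi$. Use the norms of Lemma \ref{fast} with the weight replaced by
\[
1+|j|+\dist(s'-jt',\Pi)+\epsilon|s'-jt'|,
\]
and include two $s'$-derivatives. The operators $E$ and $\rho[\cdot]$ are bounded in this family of norms, and so are $r_*$ and the background.

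On the support of the potential, $\dist(s',\Pi)\le\dist(s'-jt',\Pi)+|j|$, and replacing $j$ by $j+q$ changes the weight by a factor $O(\jb q)$. Hence $\cD$ gains $\epsilon\nu^{-2}$ at the cost of one power of the weight. Let $K^{(0)}$ be the background plus $Er_*$, and define
\[
K^{(l+1)}=K^{(0)}+\cD K^{(l)}-E\rho[\cD K^{(l)}].
\]
Each iterate has oscillating density $r_*$. Its residual is $O(\epsilon^{l/2})$ in all these norms, also after differentiation in $t_c$, by \eqref{Vb}. Here the energy estimate loses only a fixed power of $\epsilon^{-1}$ in each norm. Let $l\to\infty$ slowly with $n$. The exact solution with the same data then has oscillating density $\approx r_*$.

The added data are $Er_*+O(\epsilon^{1/2})$. The inverse square of the weight has bounded integral over each period of $\Pi$, and the weight grows from period to period. So Lemma \ref{kernel}(iv) applies if $C_A$ is large.

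\emph{Step 3: the fast beam.} The remaining mismatch $r$ is $\approx0$ uniformly in $M$. By a diagonal argument choose $M$ larger than all powers of $\epsilon^{-1}$, but such that still $M^3r\approx0$. The fast background itself acquires an oscillating density, of norm $\lesssim c\,\mathsf m^2\epsilon^{-C}/M$ by the bound on $\cD$. Lemma \ref{fast} cancels both exactly, with data of norm $o(c\,\mathsf m^2)$.
\end{proof}

\section{The Approximate Solution}\label{s5}
\subsection{Corrections during the Crossing}
Apply Lemma \ref{euler}(i) with the maps $\Psi_n$ given in the variables $X$ by
\begin{equation}\label{Psi}
Y\mapsto Y-h\chi\,(kz+\zeta_*/k).
\end{equation}
They do not depend on the Euler solution.

\begin{proposition}\label{window}
There are $\sigma=\sigma_0+\cO(\lambda^{-3/2})$ and $\phi=\phi_0+\cO(\lambda^{-1/2})$ solving \eqref{hydro} up to negligible errors. For each large $n$ there are a potential $V$, beams $K$ and a core $u$ on $|t|\le T_*$ such that, up to negligible errors:
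\begin{itemize}
\item the beams and $u$ solve the linear equations with potential $V$;
\item $g^{-1}(V)$ is the sum of their densities and $W$;
\item $u=u^\pm$ at $t=\pm T_*$.
\end{itemize}
The beams are nonnegative operators at $t_0$. They differ from those of Proposition \ref{leading} by $O(h^{3/4})$ in $\cK^{4A-C_*}$, where $C_*$ depends only on the number of iterations.
\end{proposition}

\begin{proof}
We impose the equations of the core on a ball $|X|\le\mathsf r n$, where $\mathsf r\in(1,2]$ decreases slightly at each step to make room for cutoffs.

\emph{Step 1: fixed $u^-$.} Define $\bar V$ by \eqref{Vbar}, where $\bar\rho$ is the sum of $\chi\av{|u|^2}$, the mean beam densities and $W$. The backgrounds bound $\bar\rho$ from below by the weights of the classes $\cK^a$, up to a moderate factor. So $\bar V$ has moderate derivatives and depends on the densities with a moderate Lipschitz constant. Write
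\[
u=u^-e^{iB}\psi(t,X,\theta),\qquad B=-\int_{-T_*}^t\big(\bar V-g(|u^-|^2+W)\big)dt' .
\]
Apart from the residual of $u^-$ in \eqref{hydro}, the equation for $u$ is
\begin{equation}\label{psi}
i(\partial_t+\upsilon k\partial_\theta)\psi+\tfrac12k^2\partial_\theta^2\psi-\tilde V\psi=\mathcal E_0\psi,
\end{equation}
where $\mathcal E_0$ is a differential operator with coefficients $O(hT_*^2)$ independent of $\theta$. Start from Proposition \ref{leading} and $\psi^0=\psi_\eta(\zeta,\theta+\Theta)$. All residuals are then $O(hT_*^3)$. This includes the difference between the operators prescribed at $t_0$ and their kernels with $X$ frozen.

Suppose all residuals are $O(\varepsilon)$. We make three corrections.

(a) Solve \eqref{psi} for a correction of $\psi$, with $\tilde V_0$ in place of $\tilde V$, no $\mathcal E_0$, and the residual as source, starting from zero at $-T_*$. For $\zeta\ge14$ write the correction as $\psi^0(p_1+ip_2)$. If a potential $V'$ is added, the linearized equations there are
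\[
Dp_1+\tfrac12k^2\partial_\theta^2p_2=f_1,\qquad Dp_2-\tfrac12k^2\partial_\theta^2p_1+V'=f_2,\qquad D=\partial_t+(\upsilon k+k^2)\partial_\theta .
\]
Cut off the oscillating part of $p_1$ on $15\le\zeta\le16$. Define the oscillating part of $p_2$ by the first equation and $V'$ by the second, and add $V'$ to $\tilde V$. By induction the $f_i$ do not oscillate for $\zeta\ge16$. Hence $V'$ is supported in $15\le\zeta\le16$, and $\psi$ remains a multiple of $e^{i\theta}$ for $\zeta\ge16$. There is no difficulty in \eqref{Vbar}, because $\bar\rho\gtrsim1$ on the support of $V'$.

(b) Remove the residuals of the beams, including the term created by $V'$, by Lemma \ref{kernel}(i). Then recompute $\bar V$ and $B$.

(c) The density mismatch has mean zero and decays as in Lemma \ref{kernel}(ii). Cut it off near $|t|=T_*$, which is a negligible change, and cancel it by Lemma \ref{fast}. This does not change $\bar\rho$.

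The corrections are $O(\varepsilon T_*^{10})$. By Lemma \ref{kernel}(iii) the new residuals are $O(\varepsilon h^{1/2})$. So finitely many cycles make them negligible, and the total correction is $O(h^{3/4})$. Lemma \ref{kernel}(iv) still gives positivity.

\emph{Step 2: the mismatch at $T_*$.} At $t=T_*$ write $u/u^+=\exp(\frac12e_1+ie_2)$, with $e_1,e_2$ independent of $\theta$. We claim that for the Euler solution
\begin{equation}\label{mis}
e_1=O(h^{3/2}),\qquad e_2=O(h^{1/2}).
\end{equation}
By the Hamilton--Jacobi equations, the phase of $u^+/u^-$ is $\theta-(\upsilon k+k^2/2)t+O(hT_*^2)$. By Lemma \ref{gadget}(a) and \eqref{Theta}, $e^{iB}\psi$ has the same phase at $T_*$ up to $O(h^{3/4})$.

For $e_1$, average the continuity equation of $u$ in $\theta$ and subtract that of $u^-$:
\[
\partial_t\big(\av{|u|^2}-|u^-|^2\big)=-h\partial_Y\big(\rho k\av{\operatorname{Im}\bar\psi_\eta\partial_\theta\psi_\eta}\big)+O(h^{7/4})\rho .
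\]
By Lemma \ref{gadget}(a), at time $T_*$ we get
\[
|u|^2-|u^-|^2=-h\partial_Y\big(\rho\,(kT_*-kz-\zeta_*/k)\big)+O(h^{3/2})\rho .
\]
The same formula holds for $|u^+|^2-|u^-|^2$. The term $kT_*$ comes from the change of comoving coordinates, and the rest from \eqref{Psi}. This proves \eqref{mis}.

\emph{Step 3: all $n$ together.} Suppose that $(e_1,e_2)$, and $t$ times the residuals of \eqref{hydro}, are $(\cO(\lambda^{-m}),\cO(\lambda^{1-m}))$. This holds at first with $m=3/2$, since $t/L^2\le\lambda^{-1}$. Use Lemma \ref{euler}(ii) to cancel the residuals, with jumps $(e_1,e_2)$. The new residuals of \eqref{hydro} are smaller by a factor $\lambda^{-1}$.

The logarithmic density and the velocity of $u^-$ change by $O(h^m)$. Resuming Step 1 therefore changes $B$ and $\psi$ by $O(h^{m-1/4})$, so the new $e_2$ is $O(h^{m-1/2})$. The terms of \eqref{psi} without an explicit factor $h$ are self-adjoint in $\theta$, whatever the velocity of $u^-$. Thus $\partial_t\av{|\psi|^2}$ is $h$ times an expression that changes by $O(h^{m-1/4})$, and the new $e_1$ is $O(h^{m+1/2})$. So $m$ has increased by $1/2$. After finitely many repetitions all errors are negligible.
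\end{proof}

\subsection{Before and After the Crossing}
Fix $K_0$ with $K_0\delta\le1/10$. We extend $V$ to a potential $V_n$ that vanishes outside the original time interval $[t_nh^{3K_0},t_nh^{-3K_0}]$. Let $\gamma_n=\kappa_n\kappa_n^*\ge0$ be the \emph{exact} linear solution with potential $V_n$ whose value at $t_0$ is the sum of the three beams. Let $\Omega_n(t)$ be the set of $X$ within distance $T_*^{1/2}\jb{ht}$ of the segment $\{(0,wt/\tau,0):\frac12\le w\le2M\}$.

\begin{lemma}\label{far}
The extension can be chosen so that, on that time interval, $\rho_{\gamma_n}$ is negligible in $L^1\cap L^\infty$ outside $\Omega_n$. Moreover $V_n-g(\rho_{\gamma_n}+W)$ is negligible on $\Omega_n$ for $|t|\ge T_*$, and $\rho_{\gamma_n}$ is negligibly close to the beam density of Proposition \ref{window} for $|t|\le T_*$. For all $t$, with an absolute $C$,
\begin{equation}\label{crude}
\|\kappa_n\|_{H^4}+\sum_{|\alpha|\le2}\|(x+it\nabla)^\alpha\kappa_n\|_2\le h^{-C},\qquad\|\nabla\kappa_n\|_2\le\Lambda h^{-1}\|\kappa_n\|_2 .
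\end{equation}
\end{lemma}

\begin{proof}
We treat $t\ge T_*$. Negative times are symmetric.

\emph{Step 1: the zeroth harmonic.} Let $f_w(X,v)$ be its Wigner function at $T_*$, with $X$ measured from the center of the beam. Let $f_w^0$ be the same function for Proposition \ref{leading}, and put $\mathfrak m=\jb X^{-2A}\jb v^{-4A}$. Then
\[
|\partial^\alpha f_w|\le\Lambda\jb v^{C_*}\mathfrak m,\qquad|f_w-f^0_w|\le h^{1/2}\jb v^{C_*}\mathfrak m,\qquad f_w^0\ge\mathfrak m/\Lambda .
\]
To see the last bound, fix a characteristic. The leading kernel defines a periodic operator which is at least $\Lambda^{-1}\mathsf m^2\jb\nabla^{-4A}$ at $t_0$. It evolves by conjugation with a propagator that is moderately bounded on $H^{-2A}$, as is its inverse. So the lower bound persists, and we average it over translations.

Use a cutoff to replace $f_w$ by $\mathfrak m$ for $|v|\gtrsim h^{-1/(200C_*)}$. This is negligible for $A$ large. Now $f_w\ge\mathfrak m/T_*$ and $|\partial^\alpha f_w|\le T_*\mathfrak m$.

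Let $\mathsf t=h(t-T_*)$, and let $F_w(\mathsf t,X,v)$ be the Wigner function composed with the free flow. With the Moyal series truncated at high order, its equation is
\begin{equation}\label{wig}
\partial_{\mathsf t}F_w=\sum_{|\alpha|\text{ odd}}c_\alpha h^{|\alpha|-1}\,\partial_X^\alpha V_n\,(\nabla_v-\mathsf t\nabla_X)^\alpha F_w,\qquad V_n=g(\rho_F+W).
\end{equation}
Here $\rho_F$ is the total density of the $F_w$. We cut $W$ off to the region $|X|\gtrsim n^5\jb{\mathsf t}$, which contains $\Omega_n$.

Let $\rho_{\mathfrak m}$ be the density obtained from $F_w=\mathfrak m$. Because of the average in $w$,
\[
\|\rho_{\mathfrak m}\|_\infty\le\Lambda\jb{\mathsf t}^{-3}\min(1,h\jb{\mathsf t}/\mathsf t),\qquad\int\big(\|\rho_{\mathfrak m}\|_\infty+\bar w\big)^\beta d\mathsf t\le\Lambda h^\beta .
\]
Use the seminorms $\sup|\partial^\alpha F_w|/(T_*^{2|\alpha|}\mathfrak m)$, and suppose $F_w-f_w=O(h^{1/4})$ in them. Integration by parts in $v$ gives $|\partial_X^\alpha\rho_F|\lesssim(T_*^2/\jb{\mathsf t})^{|\alpha|}\rho_F$. Hence
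\begin{equation}\label{Vfar}
|\partial_X^\alpha V_n|\lesssim T_*\,(T_*^2/\jb{\mathsf t})^{|\alpha|}\big(\|\rho_{\mathfrak m}\|_\infty+\bar w\big)^\beta,
\end{equation}
and similarly for differences. Each Picard iteration for \eqref{wig} therefore loses finitely many derivatives and gains $\Lambda h^\beta T_*^{10}\le h^{1/4}$. We stop when the residual is negligible. This defines $V_n$. By Duhamel's formula, the exact evolution of the zeroth harmonic is negligibly close in $\mathfrak S^2$ to the operator given by $F$.

\emph{Step 2: the other harmonics.} Fourier transform their kernel in the midpoint $x$, with dual variable $q$. At time $T_*$ it is supported, up to a negligible error, in
\[
\{q_1\ge\tfrac13,\ \varsigma_1\ge1\}\cup\{q_1\le-\tfrac13,\ \varsigma_1\le-1\}.
\]
This follows from $k\ge\frac12$, nonstationary phase, and the decay in $s-jT_*$. By \eqref{Vfar} we may restrict $V_n$ to frequencies at most $hT_*^3$.

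The free flow translates $\varsigma_1$ by $tq_1$. Multiplication by the potential moves $q$ by at most $hT_*^3$ and does not move $\varsigma$. So the first $h^{-0.96}$ terms of the Dyson series vanish on $|\varsigma_1|<1$. The remaining terms are negligible, since $\int\|V_n\|_\infty dt\le h^{-1/2}$.

\emph{Step 3: densities.} Over all times we have $\int\|V_n\|_{W^{4,\infty}}dt\le h^{-1}$, and $\int\jb t^l\|\nabla^lV_n\|_\infty dt\le h^{-C}$ for $l\le2$. Triangular energy estimates give \eqref{crude}.

The exact and approximate kernels are negligibly close in $L^2(|\varsigma_1|<1)$. For $|t|\le T_*$ this is Duhamel's formula. Both are $O(h^{-C})$ in $H^4(\RR^6)$, so by interpolation their diagonals are uniformly close. The approximate density is negligible outside $\Omega_n$ because of the weights. The moment bound in \eqref{crude} turns the resulting $L^\infty$ bound into an $L^1$ bound.
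\end{proof}

\subsection{Proof of Proposition \ref{approx}}
Return to the original variables. Let $u$ be \eqref{wkb} between crossings, and the function of Proposition \ref{window}, cut off to $|X|\le n$, during them. Smooth out the negligible discontinuities in time. Then $\|u\|_2\to1$ and \eqref{core} holds, since $\Lambda k_n\to0$.

The trace of $\gamma_n$ is at most $n^C(R/\tau+\nu+1/M)$. Its sum over $n\ge n_0$ is small for large $n_0$. By \eqref{crude} the velocities in $\kappa_n$ are at most $\Lambda k_n/h=t_n^{b-1+\delta+o(1)}\le1$. So $U$ is bounded in $H^1$.

Let $\varpi=\max(t/t_n,t_n/t)$. Apply the Gagliardo--Nirenberg inequality with $\nabla$ and with $x+it\nabla$. For small $\delta$, \eqref{crude} gives in dyadic units
\[
|\kappa_n|\le\lambda^C\varpi^{-3/4+C\delta}\le\lambda^C\varpi^{-1/2},\qquad|\nabla_{t,x}\kappa_n|+|x|^{1/4}|\kappa_n|\le(\lambda\varpi)^C .
\]
Interpolating and summing gives the first bound in \eqref{U1}. For $u$ that bound follows from its exponential decay.

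Choose $K_0$ large in terms of $N$. The lenses with $\varpi\ge\lambda^{K_0}$ then have total amplitude at most $\lambda^{-K_0/3}$. Their contributions to \eqref{U1} and \eqref{U2} are acceptable, because $2\beta\ge1$ and $\|U\|_2$, $\|W\|_1$ are bounded. Lemma \ref{far} applies to all other lenses if $\delta$ is small.

It remains to check that these lenses do not meet. In its own units, $\Omega_n(t)$ is disjoint from the core for $|t|\ge T_*$. For $|t|\ge h^{-1/2}$ it lies in a double cone of angle $h^{1/3}$ about its axis. These cones are pairwise disjoint, since the $n$th axis makes an angle $\gtrsim n^{-2}$ with all later ones.

For $|t|\le h^{-1/2}$, $\Omega_n$ lies within distance $L\lambda^{1/2+o(1)}$ of the origin, in the original units. At those times all other $\Omega_{n'}$ are at distance at least $L\lambda^{1-o(1)}$. Thus the $\Omega_n$ are disjoint and lie in $\cC$. Proposition \ref{window} and Lemma \ref{far} now give \eqref{U2} and the second bound in \eqref{U1}. \qed

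\section{Failure of Scattering}\label{s6}
\subsection{Proof of Theorem \ref{main2}}
We work in dyadic units. The quantities
\[
r_0,\quad q_0,\quad\lambda^{C_2},\quad r_1,\quad r_2,\quad\mathsf w^{-1},\quad\lambda^N
\]
are powers of $\lambda$. Each exponent is large in terms of $C_0$, $c_0$ and the preceding exponents, and none depends on $\beta$. We then take $\delta$ small in terms of all of them. This fixes $\beta_0$. In particular the parameters of nearby dyadic intervals differ by a factor close to $1$.

\emph{Step 1: the extra orbitals.} Let $\chi_1\in C_c^\infty(\frac14,8)$ equal $1$ on $[\frac13,5]$. Let $P_{v,r}$ be the free wave with initial value
\[
e^{iv\cdot x}\chi_1(-x\cdot v/|v|^2)\,\chi_0(|x_\perp|/r),
\]
where $x_\perp$ is the component of $x$ orthogonal to $v$.

Let $\mathcal B$ be $[0,10]$ times the centered cube of side $10^3r_0$. On $\mathcal B$ use the orthogonal basis $e^{i(q\cdot x-\Omega t)}$ that is periodic in $t$ and antiperiodic in $x$, so that $|q|\gtrsim1/r_0$. Keep the $\mathsf n$ modes $\alpha=(\Omega,q)$ with $|\alpha|\le q_0$. For each, choose $v$ at angle at least $1/10$ from the coordinate axes with
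\[
|v|=r_2,\qquad q\cdot(v+q/2)=\Omega .
\]
This is possible because these equations define almost a great circle. For each large $m$ and each $\alpha$ we add one component
\[
\bp^0_\alpha+\bp^1_\alpha=\sqrt{\mathsf w/\mathsf n}\,P_{v,r_1}+c_\alpha\sqrt{\mathsf n/\mathsf w}\,P_{v+q,r_0}.
\]
Let $\bp=\bp^0+\bp^1$ be the direct sum.

Let $\cC'$ be $\cC$ with the radius and the angle doubled. Define $W$ as the sum over $m$ and $\alpha$ of
\[
(\mathsf w/\mathsf n)\,\chi_1(t-x\cdot v/|v|^2)^2\chi_0(|x_\perp|/r_1)^2,
\]
times a cutoff equal to $1$ on $\cC$ and supported in $\cC'$. The tubes meet $\cC'$ only in $|x|\lesssim r_1$, so $W$ is admissible. Let $U$ be given by Proposition \ref{approx}, and put $\rho_*=|U|^2+W$, $V_*=\mu_mg(\rho_*)$.

We seek $\kappa=(U+e)\oplus(\bp+e')$ for $t\ge T$, with $T$ a large dyadic time. Let $\sum_m\vartheta(2^{-m}t)=1$, with $\vartheta$ supported in $[\frac12,2]$. Extend $e$ by zero for $t<T$. The feedback rule is that $-c_\alpha$ is the $\alpha$th Fourier coefficient on $\mathcal B$ of
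\[
\vartheta(t)\chi_0(|x|/r_0)\operatorname{Re}\jb{U,e}_{\mathcal H}.
\]
With $\rho=|\kappa|^2$, the equations are
\begin{align}
(i\partial_t+\tfrac12\Delta-V_*)e&=\mu_m\big(g(\rho)-g(\rho_*)\big)(U+e)-F,\label{e}\\
(i\partial_t+\tfrac12\Delta-V_*)e'&=\mu_m\big(g(\rho)-g(\rho_*)\big)(\bp+e')+V_*\bp .\label{e'}
\end{align}
We integrate them backward from $t=\infty$.

\emph{Step 2: norms.} Let $c_1=\min(c_0/2,1/20)$ and
\[
\|e\|_m=\|e\|_{L^\infty_IL^2}+\lambda^{-C_1}\Big(\|e\|_{L_I^{20/9}L^5}+\sup_{r\ge1}r^{-1}\|e\|_{H^{c_1}(I\times B_r)}\Big),\qquad C_1=2C_0+4 .
\]
The flow of $-\frac12\Delta+V_*$ is unitary, and $V_*\le\lambda^{C_1-2}$. So a solution with source $f$ satisfies
\begin{equation}\label{lin}
\|e(1)\|_2\le\|e(2)\|_2+\|f\|_{L^1L^2},\qquad\|e\|_m\lesssim\|e(2)\|_2+\|f\|_{L^1L^2}.
\end{equation}
The second bound uses the free Strichartz and local smoothing estimates. Regularity in time comes from interpolation with $\partial_te\in L^1H^{-2}$.

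Let $\|\cdot\|_m'$ be the same norm without the last term. We work in the ball
\[
\|e\|_m\le\mathsf e:=\mathsf w\lambda^{-C_2},\qquad\|e'\|_m'\le\mathsf e':=\sqrt{\mathsf w}\,\lambda^{-2C_2}\qquad(2^m\ge T),
\]
with the corresponding weighted supremum norm. In this ball $|c_\alpha|\ll\mathsf w/\mathsf n$. So $\bp$ is bounded in $H^1$ in the original units, and it is small in $L^2$ if only large $m$ are included.

The waves with index $m'$ are bounded in $L^r$, $r\ge3$, by $r_2^C\sqrt{\mathsf w}\,2^{-|m-m'|/8}$. This follows from the dispersive estimate if $m'<m$ and from scaling if $m'>m$, since $\delta$ is small. If $4<|m-m'|\le C\log\lambda$, they are $O(\lambda^{-\infty})$ on $\cC'$ by nonstationary phase. Therefore
\begin{equation}\label{p}
\|\bp\|_{L^r}\lesssim r_2^C\sqrt{\mathsf w},\qquad\|\bp\|_{L^\infty(\cC')}\lesssim\sqrt{\mathsf w},\qquad\big\||\bp^0|^2-W\big\|_{L^2(\cC)}\lesssim\mathsf w\,r_1^{-1/2}.
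\end{equation}
The last bound holds because dispersion changes the envelopes by $O(r_1^{-2})$, on a set of volume $O(r_1^3)$.

\emph{Step 3: the cancellation.} Put $D=2\operatorname{Re}\jb{U,e}+2\operatorname{Re}\jb{\bp^0,\bp^1}$. We claim that
\begin{equation}\label{key}
\mu_m\big\||U|^{2\beta-1}D\big\|_{L^2(I\times\cC)}\le\lambda^{-2}\mathsf e .
\end{equation}
The product $\overline{\bp^0_\alpha}\bp^1_\alpha$ is $c_\alpha e^{i(q\cdot x-\Omega t)}$ times an envelope. On $|x|\le r_0$ the envelope is $\chi_1(t)^2+O(r_0/r_2)$. So there $D$ consists, up to a smaller error, of the discarded Fourier modes. By \eqref{U1} and the $H^{c_1}$ bound,
\[
\|D\|_{L^2(I\times B_{r_0})}\lesssim\lambda^{C_0+C_1}r_0^Cq_0^{-c_1}\mathsf e .
\]
This suffices for $q_0$ large.

On $\mathcal B$ the envelopes are smooth in $(t,x/r_0)$, uniformly in $\alpha$. On $\cC\setminus\mathcal B$ they are rapidly decreasing and $O(\lambda^{-\infty})$. Expanding them in Fourier series and using Parseval's identity gives $\|D\|_{L^2(I\times\cC)}\lesssim\lambda^{C_0}\mathsf e$, with a constant independent of $r_0$ and $q_0$. For $|x|\ge r_0$ we have $|U|^{2\beta-1}\le(\lambda^{C_0}r_0^{-c_0})^{1/4}$. The choice of $r_0$ completes the proof of \eqref{key}.

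\emph{Step 4: the sources.} We have $|g(\rho)-g(\rho_*)||U|\le|U|^{2\beta-1}|\rho-\rho_*|$ and
\[
\rho-\rho_*=D+(|\bp^0|^2-W)+|\bp^1|^2+2\operatorname{Re}\jb{\bp,e'}+|e|^2+|e'|^2 .
\]
On $\cC$, the first term is handled by \eqref{key} and the second by \eqref{p}. The next two are $O((r_0q_0)^C\lambda^{-C_2}\mathsf e)$ in $L^2$. The last two are $O(\lambda^{2C_1-3C_2}\mathsf e)$ in $L^1L^2$. Outside $\cC$ we use $|U|\le\lambda^{-N}$.

For the remaining nonlinear terms use $|g(\rho)-g(\rho_*)|\le|\rho-\rho_*|^\beta$. By H\"older's inequality and \eqref{p}, they are $O(r_2^C\mathsf w^{1+\beta})$ in \eqref{e} and $O(r_2^C\mathsf w^{1/2+\beta})$ in \eqref{e'}, in $L^1L^2$. The Strichartz norms suffice because $\beta<2/3$. These bounds are below $\lambda^{-2}\mathsf e$ and $\lambda^{-2}\mathsf e'$ by the choice of $\mathsf w$.

It remains to treat $V_*\bp$. Up to $O(\lambda^{-N/2})$, each of its components is supported in $|x|\lesssim r_1$ and is a H\"older function times a plane wave of frequency $\asymp r_2$. So its norm in $L^2_IH^{-1/2}$ is at most $\sqrt{\mathsf w}\,r_1^Cr_2^{-c_1}$. Dual local smoothing gives the same bound for its free Duhamel integral in $L^\infty L^2$. Interpolation with the $L^2L^6$ estimate gives a positive power of $1/r_2$ in $L^{20/9}L^5$. Restoring $V_*$ by \eqref{lin} costs $\lambda^{C_1}$. For $r_2$ large the contribution is at most $\lambda^{-2}\mathsf e'$.

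The same estimates hold for differences. Indeed $D$ and $\bp^1$ are linear in $e$. Also the variation of $(g(\rho)-g(\rho_*))(U+e)$ is bounded by
\[
\big(|U|^{2\beta-1}+|e|^{2\beta-1}\big)|\dot\rho|+|\rho-\rho_*|^\beta|\dot e|,
\]
and likewise in \eqref{e'}. The new terms gain a positive power of $\mathsf w$.

\emph{Step 5: conclusion.} The numbers $\mathsf e,\mathsf e'$ decrease geometrically in $m$. Summing \eqref{lin} over all later intervals shows that the iteration maps the ball into itself, with size and Lipschitz constant $O(\lambda(T)^{-1})$. This gives an $L^2$ solution $\kappa$ of \eqref{NLS} with $e,e'\to0$.

To see that $\kappa$ has finite energy, cut the sources off at a time $T'$. The resulting fixed point solves \eqref{NLS} on $[T,T']$ and equals $U\oplus\bp$ at $T'$. By conservation of mass and energy it is bounded in $H^1$ at time $T$, uniformly in $T'$. These fixed points converge to $\kappa$ as $T'\to\infty$, because the omitted sources contribute $O(\lambda(T')^{-1})$ in the weighted norm. Hence $\kappa(T)\in H^1$.

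Extend $\kappa$ to all times, and let $\kappa'$ be the component corresponding to $u$. The mass of each component is conserved. So $\|\kappa'\|_2=1$, and the other components have total mass $\sum\|\kappa_n\|_2^2+\|\bp\|_2^2$, which is as small as we wish. \qed

\subsection{Proof of Theorem \ref{main1}}
Take $\kappa$ from Theorem \ref{main2}. The function $\mu^{-1/(2\beta)}\ell^{1/\beta}\kappa(\ell^2t,\ell x)$ is a half-density for a solution of \eqref{KS}. Its $H^1$ norm tends to zero as $\ell\to0$, uniformly in time, because $1/\beta>3/2$. Fix $\ell$ small. Then \eqref{core} gives \eqref{trap} and \eqref{slow}.

Suppose $\gamma_\infty$ and $S$ existed. Since $e^{iS(t,-i\nabla)}$ commutes with $\mathbf 1_{|\nabla|\le r}$, \eqref{slow} would give $\Tr(\mathbf 1_{|\nabla|\le r}\gamma_\infty)\ge(1-\epsilon_0)\Tr\gamma_1>0$ for all $r>0$. But the left side tends to zero as $r\to0$. \qed

\appendix
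\section{The Euler Flow of the Core}\label{app}
\begin{proof}[Proof of Lemma \ref{euler}]
Put $q=J^{\beta/2}\nabla_a\phi$, $\mathsf c=e^{\beta\sigma/2}$ and $\nabla_*=J^{-\beta/2}\nabla_a$. The Euler system gives
\[
(\partial_t+q\cdot\nabla_*)\mathsf c+\tfrac\beta2\mathsf c\,\nabla_*\!\cdot q=0,\qquad(\partial_t+q\cdot\nabla_*)q+2\mathsf c\nabla_*\mathsf c+Hq=0,
\]
where $H=\operatorname{diag}\big(\partial_t\log(a_iJ^{-\beta/2})\big)=(\delta+o(1))/t$. This system is symmetric hyperbolic in $(2\mathsf c/\sqrt\beta,\,q)$. The coefficients of $\nabla_*$ are $O(t^{-1}(\log t)^{-2-3\beta})$, which is integrable.

(i) Start from $\sigma=\mathrm{const}-\jb\xi$ and $\phi=0$. Since $H\ge0$, the tame energy estimate bounds $(\mathsf c,q)$ in every $H^l$ for all time, if $n_0$ is large. Each transition at $t_n^*$ multiplies these norms by $1+O(h^{1/2})$, and the product converges. The transport equation for $\sigma$ gives the bounds on $\sigma+\jb\xi$.

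(ii) Let $(\sigma',\phi')$ be the unknown and $q'=J^{\beta/2}\nabla_a\phi'$. The linearized system is symmetric in $(\sqrt\beta\,\mathsf c\sigma',q')$. Since $\nabla\sigma_0$ is bounded, its lower-order coefficients other than $H$ are integrable in time. Its sources are $t^{-1}\cO(\lambda^{-m})$ and its jumps are $\cO(\lambda^{-m})$.

Estimate in $H^l$ with the weights $\jb{\xi-\xi_0}^{-2}$, uniformly in $\xi_0$. The backward growth from $t'$ to $t$ is at most $C(t'/t)^{\delta+o(1)}$. As $m>1$, we can solve from infinity, and $(\mathsf c\sigma',q')=\cO(\lambda^{-m})$. Finally integrate the transport equations for $\sigma'$ and $\phi'$ from infinity, using $tJ^{-\beta}=\lambda^{1+o(1)}$.
\end{proof}

\end{document}
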